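\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Match}{\textsc{Matching}}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\sat}{sat}

\title{Data Reduction for Maximum Matching:\\ A Polynomial Kernel in $O(kn)$ Time and\\ a Quasi-Polynomial Kernel in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the maximum matching problem on graphs with $n$ vertices, $m$ edges, and feedback vertex number~$k$. Mertzios, Nichterlein, and Niedermeier computed a kernel of size $2^{O(k)}$ in $O(kn)$ time. They asked whether the size can be made polynomial, and whether the time can be made linear. We answer both questions positively. A kernel of size $k^{O(1)}$ can be computed in $O(kn)$ expected time, and also in $(n+m)\polylog k$ expected time. In linear time we obtain size $2^{O(\sqrt{k}\log^{3/2}k)}$ deterministically, and in expected linear time we obtain size $2^{\polylog k}$. None of the algorithms ever errs.
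\end{abstract}

\section{Introduction}

A matching is a set of pairwise disjoint edges, and finding a largest one is a basic task of algorithmic graph theory. For decades the reference bound was the $O(m\sqrt n)$ time of Micali and Vazirani~\cite{MV80}. Recent preprints give randomized algorithms with running times $n^{2+o(1)}$~\cite{LLZ26} and $(n+m)^{1+o(1)}$~\cite{OAI26}, and near-linear time has been announced for maximum flow, hence for bipartite matching~\cite{Flow26}. No linear-time algorithm is known. We study how far an instance can be shrunk in linear time, measuring the outcome by a structural parameter. As usual in kernelization, we work with the decision version.

\begin{quote}
\Match\\
\textbf{Input:} A graph $G$ and an integer $s\ge 0$.\\
\textbf{Question:} Does $G$ contain $s$ pairwise disjoint edges?
\end{quote}

This question belongs to the program ``FPT in P''~\cite{GMN17}, which has produced fast matching algorithms for graphs of small treewidth~\cite{FLPSW18} and small treedepth~\cite{IOO18}. Our parameter is the \emph{feedback vertex number}~$k$, the least number of vertices whose removal leaves a forest. Augmenting paths solve \Match{} in $O(k(n+m))$ time. Bentert, Heeger, and Koana~\cite{BHK24} solve it in $O(k^{\omega-1}n)$ randomized time, where $\omega$ is the matrix multiplication exponent.

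Mertzios, Nichterlein, and Niedermeier~\cite{MNN20} began the systematic study of linear-time kernels for \Match{}; see~\cite{KKNNZ18} for experiments and~\cite{Bum26} for a general theory. For the feedback vertex number they gave a kernel of size $2^{O(k)}$ that is computable in $O(kn)$ time. They left two questions open. Is there a polynomial kernel computable in $O(kn)$ time? Is there a kernel of any size computable in $O(n+m)$ time? The fast algorithms above answer neither question. Indeed, on graphs with $k=n^{\varepsilon}$ and $m=\Theta(kn)$, the first question also asks for linear time.

\paragraph{Our contributions.}
We answer both questions; see Table~\ref{tab:results}. Our deterministic kernel improves the size and the running time of the kernel of~\cite{MNN20} at once. Our main result, Theorem~\ref{thm:main}, uses randomization, which affects only the running time.

\begin{table}[t]
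\centering
\caption{Kernels for \Match{} parameterized by the feedback vertex number~$k$.}
\label{tab:results}
\smallskip
\begin{tabular}{lll}
\toprule
running time & kernel size & \\
\midrule
$O(kn)$ & $2^{O(k)}$ & \cite{MNN20}\\
\midrule
$O(n+m)$ & $2^{O(\sqrt k\log^{3/2}k)}$ & Theorem~\ref{thm:warmup}\\
$O(kn)$ expected & $k^{O(1)}$ & Theorem~\ref{thm:main}(i)\\
$(n+m)\polylog k$ expected & $k^{O(1)}$ & Theorem~\ref{thm:main}(ii)\\
$O(n+m)$ expected & $2^{\polylog k}$ & Theorem~\ref{thm:main}(iii)\\
\bottomrule
\end{tabular}
\end{table}

We do not obtain polynomial size and $O(n+m)$ time simultaneously. The last two rows miss this goal by a factor $\polylog k$, in the time and in the exponent of the size, respectively. The degrees of our polynomials are large, and we make no attempt to optimize them.

The natural route to a polynomial kernel meets an obstacle. Let $X=X_1\cup X_2$ be an independent set, and let $G-X$ consist of disjoint edges $a_ib_i$, where $a_i$ has further neighbors only in~$X_1$ and $b_i$ only in~$X_2$. Finding the pairs in $X_1\times X_2$ that are connected by an augmenting path amounts to a Boolean product of a $k\times n$ and an $n\times k$ matrix. Suppose that a polynomial kernel preserves, up to a common offset, the matching number of $G-Z$ for all $Z\subseteq X$. If it is computable in $O(kn)$ time, then it yields this product in $O(kn)+k^{O(1)}$ time. That would refute the unbalanced triangle detection hypothesis of Bringmann and Carmeli~\cite{BC22}.

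We therefore never determine all connected pairs. We cut the forest into pieces and find the frequently connected pairs by sampling. We then add up $2k+1$ optimal dual solutions of a small, growing subinstance. A piece has to enter the subinstance only if it connects a pair that is about to violate this sum. In the sum, the slack of a frequent pair never decreases. The key consequence (Lemma~\ref{lem:core}) is that every subset of~$X$ has a representative of constant size that has to change only $O(\log k)$ times. This lets us watch for violations by table lookups.

Several ingredients come from earlier work. Keeping enough disjoint augmenting paths for each pair of~$X$, and tabulating neighborhoods in~$X$, are ideas of~\cite{MNN20}. Growing a subinstance by violated constraints goes back at least to Clarkson~\cite{Cla95}; for matching duals see~\cite{Ass24,CJSY26}. We also use tree contraction~\cite{MR85}, the grouping of neighborhoods of Feder and Motwani~\cite{FM95}, and certificates in the style of kinetic data structures~\cite{BGH99}.

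\section{Preliminaries and basic observations}

\paragraph{Notation and observations.}
We write $\nu(G)$ for the size of a maximum matching of~$G$. For every matching~$M$, the difference $\nu(G)-|M|$ is the largest number of vertex-disjoint $M$-augmenting paths. Logarithms have base two, and $\polylog k$ means $O(\log^a k)$ for some absolute constant~$a$. We use a word RAM with $\Theta(\log n)$-bit words that can draw a random word in constant time.

We rely on three known results.
\begin{itemize}
\item A feedback vertex set of at most four times the minimum size can be found in linear time~\cite{BGNR98}.
\item In a graph with at most $N$ vertices and edges and integer weights in $[0,U]$, a maximum-weight matching can be found in $N^{3/2}\polylog(NU)$ time~\cite{GT91}.
\item For every graph with edge weights~$w$ there are numbers $y(v)\ge0$ on the vertices and $z(B)\ge0$ on the sets of a laminar family such that
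$w(ab)=y(a)+y(b)+\sum_{B\ni a,b}z(B)$
for every edge $ab$ that lies in some maximum-weight matching. This is complementary slackness for the optimal dual solution of Edmonds~\cite{Edm65}.
\end{itemize}

A symmetric function $w$ satisfies the \emph{four-point condition} at $a,b,c,d$ if
\begin{equation}\label{eq:four}
w(a,b)+w(c,d)\ \ge\ \min\{w(a,c)+w(b,d),\ w(a,d)+w(b,c)\}.
\end{equation}

\begin{observation}\label{obs:four}
Let $W$ be a clique in an edge-weighted graph. If every edge inside $W$ lies in some maximum-weight matching, then the weights satisfy~\eqref{eq:four} for all distinct $a,b,c,d\in W$.
\end{observation}

\begin{proof}
Represent the laminar family by a rooted tree with the vertices as leaves, where the edge above $B$ has length $z(B)$. Then $w(ab)=y'(a)+y'(b)-\operatorname{dist}(a,b)/2$ for suitable numbers~$y'$. These numbers cancel in~\eqref{eq:four}, and what remains is the four-point inequality of tree metrics.
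\end{proof}

\paragraph{Kernelization.}
A kernel of size $f(k)$ is an instance of size at most $f(k)$ with the same answer as the input. All our kernels arise from the following standard argument (compare~\cite{Bum26}).

\begin{observation}\label{obs:kernel}
Let $t\ge n+m$ be a time bound and let $f$ be one of the size bounds in Table~\ref{tab:results}. If \Match{} can be solved in (expected) time $O(t+f(k))$, then a kernel of size $O(f(k))$ can be computed in (expected) time $O(t)$.
\end{observation}

\begin{proof}
If $n+m\le f(k)$, return the input. Otherwise solve it and return a fixed instance with the same answer.
\end{proof}

In particular, we may assume that the input is larger than all tables built below, so that their addresses fit into a word.

\section{Kernelization for Matching on General Graphs}

We first compute an approximate feedback vertex set~$X$. From now on $k:=|X|$; this changes only the constants in our bounds. We may assume $k\ge2$ and $n\ge k^2$. The algorithm has the following outline.
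\begin{enumerate}
\item Rewrite the instance as a path packing problem in an oriented forest.
\item Cut the forest into $O(\sqrt n)$ pieces and describe the paths inside them by bicliques.
\item Prepare a small replacement for each piece, which is used until the piece is \emph{opened}.
\item Find the frequently connected pairs by sampling.
\item Accumulate dual solutions, opening further pieces on request.
\item Generate these requests by monitoring the bicliques.
\end{enumerate}
Steps 1 to 3 already give the deterministic kernel (Section~\ref{sec:warmup}). Steps 4 to 6 lead to the main result (Section~\ref{sec:main}).

\subsection{Warm-up: A deterministic linear-time kernel}\label{sec:warmup}

\subsubsection{Step 1}

Let $M$ be a maximum matching of the forest $G-X$, and let $V^-,V^+$ be the color classes of this forest. We define an oriented forest~$D$ whose nodes carry \emph{start labels} and \emph{end labels}. Each label is a \emph{symbol} from $X\cup\{*\}$.

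There is a node $p$ for each edge of $M$ and for each vertex of $G-X$ not covered by~$M$. We write $p^-$ and $p^+$ for its vertices in $V^-$ and $V^+$, if they exist. Each edge $p^+q^-\notin M$ of $G-X$ gives an arc $p\to q$. The start labels of $p$ are the neighbors of $p^-$ in~$X$; if $p^-$ does not exist, the only start label is~$*$. End labels are defined in the same way from~$p^+$. Finally, each edge $xy$ inside $X$ gives an isolated node with start label $x$ and end label~$y$. The forest $D$ has at most $2n$ nodes and $O(n+m)$ labels, and it is built in linear time.

Let $W$ consist of $X$ and $k$ new dummy elements. We call the $2k$ elements of $W$ \emph{terminals}. The symbol $*$ stands for every dummy, so a set of symbols is also a set of terminals. A directed path, possibly a single node, \emph{joins} $(x,y)\in W^2$ if its first node has start label $x$ and its last node has end label~$y$. A \emph{link} is a path together with a pair of distinct terminals that it joins. A \emph{linkage} is a set of links that share neither nodes nor terminals. For $Z\subseteq W$, let $\lambda_D(Z)\le k$ be the largest size of a linkage that uses no terminal of~$Z$.

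\begin{lemma}\label{lem:links}
$\nu(G)=|M|+\lambda_D(\emptyset)$.
\end{lemma}

\begin{proof}
The inner vertices of an $M$-augmenting path lie in $G-X$. The path can be directed so that it traverses all its $M$-edges from $V^-$ to~$V^+$. Thus augmenting paths correspond to links, where an end outside $X$ corresponds to the label~$*$. Since $M$ is maximum in $G-X$, every augmenting path has an end in~$X$. Hence a family of disjoint augmenting paths has at most $k$ ends outside~$X$, and these can be given distinct dummies. Conversely, a linkage yields disjoint augmenting paths.
\end{proof}

\subsubsection{Step 2}

Add auxiliary edges to the underlying forest of $D$ to obtain a tree, the \emph{initial tree}. Directed paths never use auxiliary edges. We contract this tree. Each current edge $e$ has an \emph{interior} $I(e)$ of deleted nodes, which is initially empty.

Two edges $e_1,e_2$ with a common end are \emph{mergeable} if this end $p$ has degree two, or if one of them ends in a leaf~$p$. Merging deletes $p$ and replaces $e_1,e_2$ by one edge between the two remaining ends, with interior $I(e_1)\cup I(e_2)\cup\{p\}$. By induction, $I(e)$ and the two ends of $e$ form a subtree of the initial tree, and this subtree contains all neighbors of~$I(e)$.

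\begin{lemma}\label{lem:pairs}
In a tree with $N\ge2$ edges, every maximal family of disjoint mergeable pairs has at least $N/10$ members.
\end{lemma}

\begin{proof}
At least $(N+3)/2$ nodes have degree at most two. After rooting the tree, their parent edges give at least $N/2$ edges with an end of degree at most two. If such an edge is unpaired, then by maximality it is the only unpaired edge at one of the three nodes of some pair. So each pair accounts for at most five of these edges.
\end{proof}

In a \emph{round} we greedily choose a maximal family in $O(N)$ time and merge those pairs in which both interiors have fewer than $\sqrt n$ nodes. At most $2\sqrt n$ pairs are skipped. We stop when $N<40\sqrt n$, so each round removes at least $N/20$ edges. The final interiors are the \emph{pieces}. There are $O(\sqrt n)$ pieces with $O(\sqrt n)$ nodes each, and $O(\sqrt n)$ nodes lie in no piece.

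For an edge $e$ with end $u$, let $\In(e,u)$ be the set of start labels of the nodes of $I(e)$ that have a directed path to~$u$. Let $\Out(e,u)$ be the set of end labels of the nodes of $I(e)$ reachable from~$u$. When $p$ is deleted, we record the \emph{biclique} $A_p\times B_p$, where
\[
A_p:=\{\text{start labels of }p\}\cup\bigcup_{e\ni p}\In(e,p),\qquad
B_p:=\{\text{end labels of }p\}\cup\bigcup_{e\ni p}\Out(e,p).
\]
Empty bicliques are dropped. For an end $u$ of the merged edge, the new set $\In$ is the union of the sets $\In(e_i,u)$ with $u\in e_i$, together with $A_p$ if one of $e_1,e_2$ represents a directed path from $p$ to~$u$. The sets $\Out$ are symmetric. Two bits per edge record whether it represents a directed path in either direction. Thus a merge needs $O(1)$ unions.

\begin{observation}\label{obs:bicliques}
The pairs joined inside a piece are exactly those in the bicliques of its nodes.
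\end{observation}

\begin{proof}
A pair of $A_p\times B_p$ is joined by a directed walk through $p$ inside the piece, and in an oriented forest every directed walk is a path. Conversely, let $p$ be the node of a given path that is deleted last. At that moment the other nodes of the path lie in the interiors of the edges at~$p$.
\end{proof}

We store each set of symbols as a list of disjoint \emph{blocks}. A block is a nonempty set of symbols from a fixed family of size~$K$, and it is stored as one number. Let $d_p$ be the number of blocks of $A_p$ and $B_p$ together.

\begin{lemma}\label{lem:blocks}
Step 2 can be carried out in either of the following ways.
\begin{enumerate}
\item[(a)] In $O(kn)$ time, with $K=O(k^2)$ and $d_p=O(k/\log k)$ for all~$p$.
\item[(b)] For any integer $g\ge1$, in $O((n+m)(1+(\log k)/g))+k^{O(g)}$ time, with $K=k^{O(g)}$, with $d_p=O(1+k/g)$ for all~$p$, and with
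$\sum_{p:\,d_p>2}d_p=O((n+m)(\log k)/g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Divide the symbols into groups of $\lceil\log k\rceil$, and let the blocks be the nonempty subsets of the groups. A union takes $O(k)$ time, and $m=O(kn)$.

(b) Let the blocks be all nonempty sets of at most $g$ symbols. A set is sorted and cut into blocks of $g$ symbols, of which only the last may be shorter. The initial sets are built by bucket sort. Two lists can be merged, with duplicates removed, in time linear in their numbers of blocks. For this we use a table that, given the two current input blocks and the unfinished output block, advances until one input block is used up.

Each set in a merge has at most $k+1$ symbols, and at most as many as there are labels in the new interior. Hence the sets of a round with $N$ edges have total size $O(\min\{n+m,kN\})$. Since $N\le 2n$ decreases geometrically, the sum over all rounds is $O((n+m)\log k)$. Finally, $d_p>2$ implies that $A_p$ or $B_p$ has more than $g$ symbols, so rounding up to whole blocks costs only a constant factor for these bicliques.
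\end{proof}

\subsubsection{Step 3}

Consider a piece $I(e)$. Its \emph{spine} is the path between the ends of $e$ in the initial tree. For each end $u$ and each symbol $x\in\In(e,u)$ we \emph{reserve} one start label $x$ in the piece. Among those whose node has a directed path to $u$, we choose one for which this path has the fewest spine nodes. End labels are reserved symmetrically. The choice takes linear time: search backwards from $u$ and finish the side branches at each spine node before moving on along the spine.

Each piece is either \emph{open} or \emph{closed}, and initially all are closed. The \emph{reduced instance}~$D'$ arises from $D$ by erasing the unreserved labels in closed pieces. Clearly $\lambda_{D'}\le\lambda_D$, and opening a piece cannot decrease~$\lambda_{D'}$. A \emph{pairing} $P$ is a set of disjoint two-element subsets of~$W$, and $V(P)$ is their union.

\begin{lemma}\label{lem:closed}
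For each $Z\subseteq W$ there is a pairing $P$ in $W\setminus Z$ such that each of its pairs is joined, in some order, inside a closed piece, and
$\lambda_D(Z)\le|P|+\lambda_{D'}(Z\cup V(P))$.
\end{lemma}

\begin{proof}
Take a largest linkage that avoids~$Z$. Remove the links that lie inside closed pieces, and let $P$ consist of their terminal pairs. Suppose that a remaining link starts with the symbol $x$ in a closed piece~$I(e)$. Let $Q$ be its initial segment up to the first end $u$ of $e$ on it. Replace $Q$ by the path $Q'$ from the label reserved for $x$ and~$u$.

Suppose that $Q'$ meets another remaining link in a node~$r$. That link leaves the piece and avoids~$u$, so it contains the other end of~$e$. Hence the spine node nearest to $r$ lies both on that link and on~$Q'$. The spine nodes of $Q$ and of $Q'$ form segments ending in~$u$, and the segment of $Q'$ is not longer. So this spine node lies on~$Q$, a contradiction. We can thus reroute all initial and final segments, one at a time, and obtain a linkage of~$D'$.
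\end{proof}

The next lemma plays the role of the path exchange argument of~\cite{MNN20}.

\begin{lemma}\label{lem:heavy}
Let $x\ne y$, and let $(x,y)$ be joined inside each of $k$ open pieces. Then $\lambda_{D'}(Z)\ge\lambda_{D'}(Z\cup\{x,y\})+1$ for all $Z\subseteq W\setminus\{x,y\}$.
\end{lemma}

\begin{proof}
Take a largest linkage avoiding $Z\cup\{x,y\}$. It has $\ell\le k-1$ links. For $x$ and for each of its start terminals, add a source with arcs to all nodes that have this start label. Add sinks for $y$ and the end terminals likewise. A set of at most $\ell$ nodes that meets all source--sink paths has one node on each extended link, so it contains neither $x$ nor~$y$. It then misses one of the $k$ paths joining $(x,y)$, a contradiction. Menger's theorem now gives $\ell+1$ disjoint source--sink paths.
\end{proof}

For nonnegative integer weights $w$ on the two-element subsets of $W$ and an integer $\tau\ge0$, put
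\[
\Phi_{D'}(w,\tau):=\max_{\text{pairings }P}\bigl(w(P)+\tau\,\lambda_{D'}(V(P))\bigr).
\]
In particular, $\Phi_{D'}(0,1)=\lambda_{D'}(\emptyset)$.

\begin{lemma}\label{lem:sat}
After linear-time preprocessing, the following can be done in $n^{4/5}(k+\ell)^{O(1)}$ time, where $\ell$ is the number of open pieces and $w,\tau$ are bounded by $k^{O(1)}$. We can compute $\Phi_{D'}(w,\tau)$ and integer weights $w'=\sat_{D'}(w,\tau)$ such that
\begin{enumerate}
\item[(a)] $w'\ge w$ and $\Phi_{D'}(w',\tau)=\Phi_{D'}(w,\tau)$,
\item[(b)] every pair lies in a pairing that attains $\Phi_{D'}(w',\tau)$, and
\item[(c)] $w'$ satisfies~\eqref{eq:four} for all distinct terminals.
\end{enumerate}
\end{lemma}

\begin{proof}
The preprocessing shrinks the closed version of every piece. Repeatedly delete an unlabeled node of the piece that has no incoming or no outgoing arc, and replace an unlabeled node with exactly one arc of each kind by a single arc. This preserves~$\lambda_{D'}$. The remaining unlabeled nodes have degree at least three, so $O(k)$ nodes remain per piece.

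From the shrunken $D'$ build a graph $\Gamma$ on $W$ and two adjacent vertices $p^-,p^+$ per node~$p$. Add an edge $p^+q^-$ for each arc $p\to q$. Connect $p^-$ to the terminals that are start labels of~$p$, and $p^+$ to those that are end labels. Give all these edges weight~$\tau$, and turn $W$ into a clique with weights~$w$. Then $\Gamma$ has size $O((\ell+1)k\sqrt n)$. Apply the argument of Lemma~\ref{lem:links} to the matching formed by the edges $p^-p^+$. It shows that the maximum weight $\opt(\Gamma)$ of a matching is $\Phi_{D'}(w,\tau)$ plus $\tau$ times the number of nodes.

Now go through the pairs $xy$ of $W$ and raise the weight of each to the current value of $\opt(\Gamma)-\opt(\Gamma-x-y)$. This does not change the optimum, and from then on $xy$ lies in an optimal matching. We obtain (a) and (b), and Observation~\ref{obs:four} gives~(c). We have used $O(k^2)$ calls to the algorithm of~\cite{GT91}.
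\end{proof}

Since $\Lambda n^{4/5}\le n+\Lambda^5$ for every $\Lambda\ge0$, the multiplicative factor in Lemma~\ref{lem:sat} can be turned into an additive term.

\begin{theorem}\label{thm:warmup}
\Match{} parameterized by the feedback vertex number $k$ has a kernel of size $2^{O(\sqrt k\log^{3/2}k)}$ that can be computed deterministically in $O(n+m)$ time.
\end{theorem}

\begin{proof}
Use Lemma~\ref{lem:blocks}(b) with $g=\lceil\sqrt{k\log k}\,\rceil$. Piece by piece, list for each biclique all pairs consisting of a block of $A_p$ and a block of~$B_p$. This takes $O(\sum_p d_p^2)=O(n+m)$ time. For each ordered pair of blocks, open the first $k$ pieces in which it occurs, or all of them if there are fewer. At most $kK^2$ pieces are opened, and every pair joined inside a closed piece is joined inside $k$ open pieces. By Lemmas~\ref{lem:closed} and~\ref{lem:heavy},
\[
\lambda_D(\emptyset)\le|P|+\lambda_{D'}(V(P))\le\lambda_{D'}(\emptyset)\le\lambda_D(\emptyset).
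\]
So Lemmas~\ref{lem:links} and~\ref{lem:sat} yield $\nu(G)$ in $O(n+m)+k^{O(g)}$ time. Apply Observation~\ref{obs:kernel}.
\end{proof}

\subsection{Polynomial and quasi-polynomial kernels}\label{sec:main}

The warm-up spends $d_p^2$ time on a biclique. We now lower this to roughly $d_p\log k$.

\subsubsection{Step 4}

Sample each piece independently with probability $1/k$. In each sampled piece find all joined pairs, using one search per terminal. This takes expected time $O(n+m+k\sqrt n)=O(n+m)$. Call an ordered pair \emph{heavy} if it is joined inside at least $k$ sampled pieces, and open $k$ such pieces for each heavy pair. Let $H\subseteq W^2$ consist of the heavy pairs, their reverses, and all pairs $(x,x)$. A piece is \emph{exceptional} if some pair outside $H$ is joined inside it.

\begin{lemma}\label{lem:sample}
Step 4 opens at most $4k^3$ pieces. The expected number of exceptional pieces is at most~$8k^4$.
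\end{lemma}

\begin{proof}
There are $4k^2$ ordered pairs. Consider one that is joined inside $a$ pieces. If $a\ge2k^2$, then by the Chernoff bound it fails to be heavy with probability at most $e^{-a/(8k)}$, and $ae^{-a/(8k)}\le3k\le2k^2$. So for every $a$ the pair makes at most $2k^2$ pieces exceptional in expectation.
\end{proof}

We cannot afford to find all exceptional pieces. The next step shows that we need not.

\subsubsection{Step 5}

Let $T:=2k+1$ and $U:=2k+T(T+1)k$. We compute weights $w_0,\dots,w_T$, starting with $w_0\equiv2$. The \emph{slack} at \emph{time} $t\in\{0,\dots,T-1\}$ is
\[
\sigma_t(x,y):=w_t(xy)-t-1\quad(x\ne y),\qquad \sigma_t(x,x):=3U+t.
\]
Each biclique has a \emph{monitor}, which we construct in Step~6. For $t=0,\dots,T-1$ we do the following.
\begin{enumerate}
\item[(1)] Pass $\sigma_t$ to the monitors. Open every piece in which a monitor raises an \emph{alarm}. Let $D_t$ be the resulting reduced instance.
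\item[(2)] Compute $\delta_t:=\sat_{D_t}(0,1)$.
\item[(3)] Compute $w_{t+1}:=\sat_{D_t}(w_t+\delta_t,\,t+1)$.
\end{enumerate}
The output is $|M|+\lambda_{D_{T-1}}(\emptyset)$. Informally, $\delta_t$ is an optimal dual solution for~$D_t$, and line~(3) adds it to the earlier ones and uncrosses the sum.

\begin{proposition}\label{prop:correct}
Suppose that at every time $t$, after line~(1), we have $\sigma_t(x,y)\ge0$ for all pairs joined inside closed pieces. Then the output is $\nu(G)$.
\end{proposition}

\begin{proof}
For $x\ne y$, these pairs satisfy $w_{t+1}(xy)\ge w_t(xy)\ge t+1$. Take a pairing that attains $\Phi_D(w_{t+1},t+1)$ and apply Lemma~\ref{lem:closed} to its set of terminals. This gives the first inequality in
\begin{align*}
\Phi_D(w_{t+1},t+1)&\le\Phi_{D_t}(w_{t+1},t+1)=\Phi_{D_t}(w_t+\delta_t,t+1)\\
&\le\Phi_{D_t}(w_t,t)+\Phi_{D_t}(\delta_t,1)\le\Phi_D(w_t,t)+\lambda_{D_t}(\emptyset).
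\end{align*}
Since $\Phi_D(w_0,0)=2k$, summing over $t$ yields
\[
T\lambda_D(\emptyset)\le\Phi_D(w_T,T)\le2k+T\lambda_{D_{T-1}}(\emptyset).
\]
As $T>2k$, the integers $\lambda_D(\emptyset)\ge\lambda_{D_{T-1}}(\emptyset)$ are equal. Now use Lemma~\ref{lem:links}.
\end{proof}

The monitors use only the following properties of the slack.

\begin{lemma}\label{lem:slack}
Whichever alarms are raised, $|\sigma_t|\le4U=O(k^3)$, and the following hold.
\begin{enumerate}
\item[(S1)] $\sigma_t$ satisfies~\eqref{eq:four} for all terminals $a,b,c,d$, distinct or not.
\item[(S2)] If $(x,y)\in H$, then $\sigma_t(x,y)$ is at least $1$ and nondecreasing in~$t$.
\item[(S3)] If $\{x,x'\}\times\{y,y'\}\subseteq H$, then $\sigma_t(x,x')+\sigma_t(y,y')$ is at least $2$ and nondecreasing in~$t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every pairing has $\delta_t$-weight at most~$k$. Hence $\max_Pw_{t+1}(P)\le\max_Pw_t(P)+(t+2)k$. So $w_t\le U$, and $|\sigma_t|\le U$ off the diagonal.

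Property (S1) says that the least of the three sums in~\eqref{eq:four} occurs at least twice. For distinct terminals this follows from Lemma~\ref{lem:sat}(c), or from $w_0$ being constant. Otherwise we may assume $a=b$, so that the two sums on the right are equal. If $a\in\{c,d\}$, the left side equals them. If not, the left side is at least $2U$ and the right side is at most~$2U$.

Let $(x,y)$ be heavy with $x\neq y$, and let $P\ni xy$ attain $\Phi_{D_t}(\delta_t,1)$. Removing $xy$ from $P$ loses $\delta_t(xy)$ and, by Lemma~\ref{lem:heavy}, gains at least~$1$. Thus $\delta_t(xy)\ge1$. Off the diagonal we have $\sigma_0=1$ and $\sigma_{t+1}-\sigma_t\ge\delta_t-1\ge-1$. This proves~(S2).

The lower bound in (S3) follows from (S1) and (S2). If $x=x'$ or $y=y'$, then one term grows by $1$ and the other drops by at most~$1$. If $\{x,x'\}$ meets $\{y,y'\}$, then both $(x,x')$ and $(y,y')$ lie in~$H$, and (S2) applies. If all four terminals are distinct, then \eqref{eq:four} for $\delta_t$ gives $\delta_t(xx')+\delta_t(yy')\ge2$.
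\end{proof}

\subsubsection{Step 6}

The monitor of a biclique $A\times B$ has two duties. It may raise an alarm only if $A\times B\not\subseteq H$. As long as it has raised none, it must guarantee $\sigma_t\ge0$ on $A\times B$. We first show that this guarantee has small certificates that rarely change. We then maintain them.

\paragraph{Small certificates.}
For a nonempty set $R\subseteq W$ let
\[
N(R):=\{y\in W\mid R\times\{y\}\subseteq H\},\quad
\sigma_t(R,y):=\min_{r\in R}\sigma_t(r,y),\quad
\mu_t(R):=\min_{r,r'\in R}\sigma_t(r,r'),
\]
where $r=r'$ is allowed. We omit $t$ when it is fixed.

\begin{definition}
The set $R$ \emph{dominates} a terminal $x$ at time $t$ if, for all $r\in R$ and $y,y'\in N(R)$,
\[
\sigma_t(x,y)\ge\tfrac12\,\sigma_t(R,y)
\qquad\text{and}\qquad
\sigma_t(x,r)+\sigma_t(y,y')\ge\tfrac45\bigl(\mu_t(R)+\sigma_t(y,y')\bigr).
\]
It dominates a set if it dominates all its elements.
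\end{definition}

\begin{lemma}\label{lem:cert}
Let $R\times Q\subseteq H$. If $R$ dominates $x$ and $Q$ dominates $y$ at time~$t$, then $\sigma_t(x,y)\ge0$.
\end{lemma}

\begin{proof}
Choose $(r,q)\in R\times Q$ minimizing $\alpha:=\sigma(r,q)\ge1$. By (S1), $\beta:=\mu(R)+\mu(Q)\ge2\alpha$. We have $Q\subseteq N(R)$ and $R\subseteq N(Q)$. The first condition of domination therefore gives $\sigma(x,q)+\sigma(y,r)\ge\alpha$. The second gives $\sigma(x,r)\ge\frac45\beta-\mu(Q)$ and $\sigma(y,q)\ge\frac45\beta-\mu(R)$, so $\sigma(x,r)+\sigma(y,q)\ge\frac35\beta\ge\alpha$. Now (S1) yields $\sigma(x,y)+\sigma(r,q)\ge\alpha$.
\end{proof}

\begin{lemma}\label{lem:core}
Let $c:=118$. There is a bound $L=O(\log k)$ such that, for every nonempty $S\subseteq W$, the times can be partitioned into at most $L$ intervals with the following property. For each interval there is a nonempty $R\subseteq S$ with $|R|\le c$ such that every $R'$ with $R\subseteq R'\subseteq S$ dominates $S$ throughout the interval.
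\end{lemma}

\begin{proof}
A \emph{single test} is a terminal $y$, and a \emph{double test} is a pair $(y,y')\in W^2$. For nonempty $R\subseteq S$ put
\[
f_t(R,y):=\sigma_t(R,y),\qquad f_t(R,(y,y')):=\mu_t(R)+\sigma_t(y,y').
\]
For a test $z$ let $m_t(z):=f_t(S,z)$, which may be negative, and let $\gap_t(R,z):=f_t(R,z)-m_t(z)\ge0$. The test \emph{fits} $R$ if its terminals lie in $N(R)$. In that case (S2) and (S3) give
\begin{equation}\label{eq:mono}
f_t(R,z)\ge f_s(R,z)\ge\max\{1,m_s(z)\}\qquad\text{for all }s\le t.
\end{equation}

Apply (S1) to $x\in S$, $y\in W$, and a pair attaining $\mu_t(R)$. This gives $\sigma_t(x,y)+\mu_t(R)\ge\mu_t(S)+\sigma_t(R,y)$, and hence
\begin{equation}\label{eq:gap}
\gap_t(R,y)\le\mu_t(R)-\mu_t(S).
\end{equation}
Let $E_t\subseteq S$ consist of the at most two terminals of a pair attaining $\mu_t(S)$. By~\eqref{eq:gap}, every subset of $S$ that contains $E_t$ has gap zero at time $t$ for all tests.

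Call $R$ \emph{$q$-accurate} at time $t$ for one kind of test if $\gap_t(R,z)\le m_t(z)/q$ for all tests of this kind that fit~$R$. Accuracy passes to supersets within~$S$. A set that is $1$-accurate for single tests and $4$-accurate for double tests dominates~$S$. We obtain both properties from one claim.

\begin{claim}\label{claim:refine}
Fix a kind of test and a constant integer $q\ge1$. Let the times be partitioned into $L_0$ intervals, and let $C_t\subseteq S$ be constant on each of them, with $|C_t|\le c_0$. Suppose that for all nonempty $R$ with $C_t\subseteq R\subseteq S$ and all tests $z,z'$ that fit~$R$,
\begin{equation}\label{eq:transfer}
\gamma:=\gap_t(R,z)>\max\{0,m_t(z)/q\}
\ \Longrightarrow\
f_t(R,z')\ge\min\{m_t(z')+\gamma,\,(q+2)\gamma\}.
\end{equation}
Then the partition can be refined to $L_0+O(\log k)$ intervals, each with a set that contains~$C_t$, has at most $c_0+2+(q+2)(c_0+4)$ elements, and is $q$-accurate throughout.
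\end{claim}

\begin{proof}[Proof of the claim]
Put $h:=q+2$, $\rho:=(h/(h-1))^{1/h}$, $\tau_i:=\rho^i/h$, and $R_t:=C_t\cup E_t$. We scan the times in order and record \emph{events}, numbered from~$0$. A new interval begins at each event and wherever one of the $L_0$ given intervals begins. Suppose that the current interval began at time~$a$, that $i$ events have occurred, and that the next time $e$ lies in the same given interval as~$a$. Then $e$ is an event if there are $s\in[a,e]$ and a test $z$ that fits $R_e$ with
\[
\gap_s(R_e,z)>\max\{\tau_i,\,m_s(z)/q\}.
\]
In this case we put $(s_i,e_i):=(s,e)$. Note that $e_{i-1}\le s_i$. Gaps are $O(k^3)$ and $\tau_i$ grows geometrically, so there are $O(\log k)$ events.

Consider a resulting interval $[a,b]$, and let $i$ be the number of events up to and including time~$a$. Let $R$ be the union of $R_b$ and of the sets $E_{s_j}\cup R_{e_j}$ with $\max\{0,i-h\}\le j<i$. It has the claimed size. Let $z$ fit $R$ and let $t\in[a,b]$. We show that
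\begin{equation}\label{eq:large}
f_t(R_b,z)\ge(q+1)\tau_i.
\end{equation}
If $i<h$, then $(q+1)\tau_i\le1$ and \eqref{eq:mono} suffices. Otherwise put $\tau:=\tau_{i-h}$. For $i-h\le j<i$, use \eqref{eq:mono} and then \eqref{eq:transfer} for the test that caused event~$j$. This gives
\[
m_{e_j}(z)=f_{e_j}(R_{e_j},z)\ge f_{s_j}(R_{e_j},z)\ge\min\{m_{s_j}(z)+\tau,\ h\tau\}.
\]
Since $z$ fits $E_{s_j}$, \eqref{eq:mono} also shows that $m_{s_j}(z)\ge1$ and, for $j>i-h$, that $m_{s_j}(z)\ge m_{e_{j-1}}(z)$. Going through the $h$ events, we obtain $m_{e_{i-1}}(z)\ge h\tau=(q+1)\tau_i$. One more use of~\eqref{eq:mono} proves~\eqref{eq:large}.

We have $\gap_t(R_b,z)\le\max\{\tau_i,m_t(z)/q\}$, because either $b$ is not an event, or $a=b$ and the gap is zero. If the gap is at most~$\tau_i$, then \eqref{eq:large} gives $m_t(z)\ge q\tau_i$. So in both cases $\gap_t(R,z)\le\gap_t(R_b,z)\le m_t(z)/q$.
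\end{proof}

First apply the claim to double tests, with $q=4$, $L_0=1$, and $C_t=\emptyset$. Condition~\eqref{eq:transfer} holds because the gap does not depend on the test. We obtain $O(\log k)$ intervals with $4$-accurate sets of size at most~$26$.

Now take these sets as $C_t$ and apply the claim to single tests with $q=1$. To verify~\eqref{eq:transfer}, fix a time, let $C_t\subseteq R\subseteq S$ and $y,y'\in N(R)$, and suppose that
\[
\gamma=\sigma(R,y)-\sigma(S,y)>\max\{0,\sigma(S,y)\}.
\]
Since $R$ is $4$-accurate for double tests, \eqref{eq:gap} gives $\mu(S)+\sigma(y,y')\ge4(\mu(R)-\mu(S))\ge4\gamma$. Let $x\in S$ attain $\sigma(S,y)$ and let $r\in R$ attain $\sigma(R,y')$. By (S1),
\begin{align*}
\sigma(S,y)+\sigma(R,y')&\ge\min\{\sigma(x,y')+\sigma(r,y),\ \sigma(x,r)+\sigma(y,y')\}\\
&\ge\min\{\sigma(S,y')+\sigma(R,y),\ 4\gamma\}.
\end{align*}
Subtracting $\sigma(S,y)<\gamma$ yields $\sigma(R,y')\ge\min\{\sigma(S,y')+\gamma,3\gamma\}$, as required. The resulting sets are accurate for both kinds of test and have at most $28+3\cdot30=118$ elements.
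\end{proof}

\paragraph{Maintaining the certificates.}
A \emph{guard} is a $c$-tuple of blocks, which we identify with their union. A block \emph{fails} a guard at time $t$ if the guard does not dominate it at that time. All monitors share two tables. The first tells for two blocks whether their product lies in~$H$. The second stores, for each block and each guard, the latest time of failure and a doubly linked list of \emph{watchers}. At each time we update all entries and wake the watchers of those that fail. The tables cost $(kK)^{O(1)}$ time in total. Beyond that, installing, removing, or waking a watcher takes constant time. Thus a watched block costs nothing until it fails its guard.

The sets in Lemma~\ref{lem:core} depend on the future, so we have to guess them. Until the end of Proposition~\ref{prop:monitor}, the sequence $(\sigma_t)$ is fixed in advance and revealed one time after another.

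A \emph{filter} has a parameter $r$ and a list of $b$ blocks. It may be started at any time. It always offers one guard made of blocks from the list. At each time it updates this guard before its user acts. The user may \emph{reject} the guard once more than $b/\sqrt r$ blocks of the list have failed it since it was chosen; the filter then makes a new choice at once. The next lemma combines a sampling argument in the style of~\cite{CS89} with the marking strategy for paging~\cite{Fiat91}.

\begin{lemma}\label{lem:filter}
There is a constant $r_0\ge1$ such that, for all $r\ge r_0$, there is a filter that makes $O(L\log r)$ choices and takes $O(Lr^{c+1})$ time in expectation, whatever its user does.
\end{lemma}

\begin{proof}
The filter works in \emph{epochs}. At the start of an epoch it samples $r$ blocks from the list, uniformly and independently. The \emph{candidates} are the $r^c$ guards given by $c$-tuples of sample positions, and they are put in random order. A candidate is \emph{alive} if no sampled block has failed it from the starting time of the epoch up to the current time. The guard on offer is the first alive candidate. A new epoch starts when none is alive or when the user rejects. With $r$ watchers on the current guard and $r$ lookups per tested candidate, an epoch costs $O(r^{c+1})$ time.

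The $i$th candidate is chosen only if it stays alive strictly longer than all earlier ones. Given the sample, this has probability at most $1/i$. Hence an epoch makes $O(\log r)$ choices in expectation. It remains to show that the expected number of epochs is $O(L)$.

For every possible sample, fix a partition as in Lemma~\ref{lem:core} for the union of its blocks. Let $\pi_t$ be the probability that one of its intervals begins at time~$t$. Then $\sum_t\pi_t\le L$. Greedily cut the times into at most $2L+1$ intervals, called \emph{cells}, such that in each cell the values $\pi_t$ after the first time sum to at most~$1/2$. Consider an epoch that starts in some cell. With probability at least $1/2$, the cell lies within one interval of its sample, and then some candidate stays alive to the end of the cell.

Next fix a candidate and condition on its blocks. Consider the first time, if any, by which more than $b/\sqrt r$ blocks of the list have failed it, counting from the start of the epoch. At least $r-c$ samples are independent of the candidate, so it is alive at that time with probability at most $(1-r^{-1/2})^{r-c}$. Thus a rejection is possible with probability at most $r^c(1-r^{-1/2})^{r-c}$, which is at most $1/4$ for $r\ge r_0$.

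So, whatever happened before it, each epoch is with probability at least $1/4$ the last one to start in its cell. The expected number of epochs is at most $4(2L+1)$.
\end{proof}

A filter leaves some blocks undominated. We take care of them with the logarithmic method of Bentley and Saxe~\cite{BS80}.

\begin{lemma}\label{lem:pool}
Let $d\le k+1$ blocks arrive at times fixed in advance. In $d\polylog k$ expected time one can maintain $O(\log k)$ guards, made of these blocks, such that at each time every block that has arrived is dominated by one of the guards.
\end{lemma}

\begin{proof}
Let $\ell:=\lceil\log(k+1)\rceil$. We keep the blocks in \emph{batches} $0,\dots,\ell$, each with its own filter. To insert a block, find the least $i$ such that batches $0,\dots,i$ and the new block together contain at most $2^i$ blocks. Move them all to batch~$i$, discard their filters, and start a new filter on this list of $b$ blocks.

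Every block is tested against, and then watched with, the current guard of its batch. If it fails, it is \emph{evicted} from the batch and inserted again; the list of the filter stays unchanged. However, if this would make more than $b/\sqrt r$ evictions under the current guard, we reject the guard instead. By Lemma~\ref{lem:filter}, a batch of initial size $b$ has $O(bL\log r/\sqrt r)$ evictions in expectation. We choose $r=\polylog k$ so that this is at most $b/(4(\ell+1))$. The batch then costs $b\polylog k$ expected time.

By the minimality of~$i$, at least half of the blocks in a new batch are new or come from lower batches. Hence the batches created by the first $I$ insertions have total initial size at most $2(\ell+1)I$. Let $I$ be the total number of insertions, truncated at an arbitrary fixed bound. Each of these insertions is an arrival or an eviction from one of the batches that they create. Therefore $\mathbb E[I]\le d+\mathbb E[I]/2$, so $\mathbb E[I]\le2d$. Letting the bound grow proves the lemma.
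\end{proof}

Lemma~\ref{lem:pool} alone would suffice for parts (ii) and (iii) of the main theorem. For $O(kn)$ time we can spend only $O(\log k)$ per block, so we put a cascade of cheap filters in front of it.

\begin{proposition}\label{prop:monitor}
A biclique with $d$ blocks has a monitor that fulfills both duties. It takes $O(1)$ time if $d=2$, and $O(d\log k)+\polylog k$ expected time otherwise.
\end{proposition}

\begin{proof}
If $d=2$, we look up whether $A\times B\subseteq H$ and raise an alarm at time $0$ if not. This suffices by (S2).

Otherwise we maintain for each side $O(\log k)$ guards, made of its blocks, such that each of its blocks is dominated by one of them. Whenever a guard is chosen, we check that its product with each current guard of the other side lies in~$H$. If a check fails, then $A\times B\not\subseteq H$; we raise an alarm and stop. As long as no check fails, Lemma~\ref{lem:cert} gives $\sigma_t\ge0$ on $A\times B$. The checks cost $O(\log k)$ per choice of a guard.

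Consider one side, and from now on let $d$ be its number of blocks. We run filters $1,\dots,J$ on its whole list, where filter $j$ has parameter $r_04^j$ and $J=O(\log\log k)$ is fixed below. Each block has a \emph{level} in $\{1,\dots,J+1\}$, initially~$1$. We apply three rules.
\begin{itemize}
\item A block at level $j\le J$ is tested against, and then watched with, guard~$j$. If it fails, it moves to level $j+1$. However, if this would put more than $d/2^j$ blocks above level~$j$, we reject guard $j$ instead.
\item Whenever filter $j$ makes a new choice, all blocks at levels $j$ and above are put at level~$j$.
\item A block that reaches level $J+1$ for the first time is handed permanently to the structure of Lemma~\ref{lem:pool}.
\end{itemize}
Every block above level $j$ has failed the current guard $j$ since it was chosen. So the rejections are allowed. When no rule applies, every block is dominated.

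There are never more than $d/2^j$ blocks above level~$j$. Hence a choice of filter $j$ affects $O(d/2^j)$ blocks and undoes $O(d/2^j)$ upward moves. At most $d$ upward moves are never undone. By Lemma~\ref{lem:filter}, filter $j$ makes $O(jL)$ choices in expectation. The expected cost of all moves is therefore
\[
O\Bigl(d+\sum_{j\le J}jL\cdot d/2^j\Bigr)=O(d\log k).
\]
The filters themselves, the counters for the levels, and the checks of these guards cost $\polylog k$.

Between two consecutive choices of the $J$ filters, at most $d/2^J$ blocks reach level $J+1$. So the expected number of blocks handed over is $O(J^2Ld/2^J)$. Their arrival times do not depend on the random choices in Lemma~\ref{lem:pool}. Each therefore costs $\polylog k$ in expectation, checks included. For a suitable $J=O(\log\log k)$ the total is $O(d)$.
\end{proof}

Putting the six steps together gives our main result.

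\begin{theorem}\label{thm:main}
\Match{} parameterized by the feedback vertex number $k$ has
\begin{enumerate}
\item[(i)] a kernel of size $k^{O(1)}$ computable in $O(kn)$ expected time,
\item[(ii)] a kernel of size $k^{O(1)}$ computable in $(n+m)\polylog k$ expected time, and
\item[(iii)] a kernel of size $2^{\polylog k}$ computable in $O(n+m)$ expected time.
\end{enumerate}
The output is always equivalent to the input and always obeys the size bound.
\end{theorem}

\begin{proof}
Run Steps 1 to 6, giving each monitor its own random bits. If alarms open more than $16k^4$ pieces, abandon the attempt and start again. Alarms occur only in exceptional pieces. By Lemma~\ref{lem:sample} and Markov's inequality, an attempt is therefore completed with probability at least~$1/2$. A completed attempt outputs $\nu(G)$, by Observation~\ref{obs:bicliques} and Propositions~\ref{prop:correct} and~\ref{prop:monitor}. It suffices to bound the expected time of one attempt.

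Proposition~\ref{prop:monitor} assumes a sequence of slacks fixed in advance. To justify this for one monitor, fix all other random bits and consider the run in which this monitor is absent. That run yields a sequence that satisfies Lemma~\ref{lem:slack} and does not depend on the bits of the monitor. The real run has the same slacks up to and including the time of the monitor's alarm, after which the monitor does no work. So the bound applies.

Step 5 uses Lemma~\ref{lem:sat} $O(k)$ times with $O(k^4)$ open pieces, which takes $O(n)+k^{O(1)}$ time. Apart from Step~2, the expected time of an attempt is thus
\[
O(n+m)+(kK)^{O(1)}+\sum_{p:\,d_p>2}\bigl(O(d_p\log k)+\polylog k\bigr).
\]
With Lemma~\ref{lem:blocks}(a), each of the at most $2n$ summands is $O(k)$, and the total is $O(kn)+k^{O(1)}$. With Lemma~\ref{lem:blocks}(b), the total is
\[
O\bigl((n+m)(1+(\log^a k)/g)\bigr)+k^{O(g)}
\]
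for an absolute constant $a\ge1$. Take $g=1$ for (ii) and $g=\lceil\log^ak\rceil$ for (iii). Observation~\ref{obs:kernel} turns the three algorithms into kernelizations.
\end{proof}

Solving the kernels with any polynomial-time algorithm gives the following bounds.

\begin{corollary}
\Match{} can be solved in expected time $\min\{O(kn),(n+m)\polylog k\}+k^{O(1)}$, and also in expected time $O(n+m)+2^{\polylog k}$. In particular, for some $\varepsilon>0$ it can be solved in expected linear time whenever $k\le2^{(\log n)^\varepsilon}$.
\end{corollary}

The kernel in Theorem~\ref{thm:main}(ii) is either trivial or the input itself, and in the latter case $n+m\le k^{O(1)}$. Running the bounded-error $(n+m)^{1+o(1)}$-time algorithm of~\cite{OAI26} on it therefore solves \Match{} with bounded error in $O((n+m)\,k^{o(1)})$ expected time, for all values of~$k$.

\section{Conclusion}

For the feedback vertex number, we lowered the size of the $O(kn)$-time kernel for \Match{} from exponential to polynomial, and we obtained quasi-polynomial size in expected linear time. Both results rest on accumulating dual solutions, so that most slacks only grow and few certificates have to change.

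The main remaining question is whether polynomial size is possible in $O(n+m)$ time. Theorem~\ref{thm:main}(i) achieves this, in expectation, when $m=\Omega(kn)$. For sparser graphs we already lose a factor $\log k$ in the total size of the bicliques, and another in the number of intervals of Lemma~\ref{lem:core}. We do not know how to avoid these losses. Further, can Theorem~\ref{thm:main} be derandomized? Can the kernel size be brought close to quadratic? Does the approach extend from forests to graphs of bounded treewidth?

\end{document}
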